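\documentstyle[prl,twocolumn,aps]{revtex}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\la{\langle}
\def\ra{\rangle}
\def\vr{\vec{r}}
\def\vp{\vec{p}}
\def\vn{\vec{n}}
\def\vs{\vec{s}}
\def\vx{\vec{x}}
\def\vy{\vec{y}}
\def\ve{\vec{e}}
\def\vi{v_{\rm in}}
\def\vo{v_{\rm out}}
\draft
\title{Separation of damping and equilibration in large self-bound
many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove bounds on the time scales of a classical $N$-body system that is
bound by a hard two-body surface interaction in $d\ge 2$ dimensions. For
$N\to\infty$ the friction on the dipole mode lies between 78\% and 99\% of its
mean-field value. Equilibration takes a time of at least order $N^{1/(d+1)}$,
because the single-particle angular momenta are almost conserved.
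Single-particle energies are nevertheless exchanged at a rate of order one, so
the mean-field billiard is not the large-$N$ limit. The proofs concern the
deterministic dynamics and do not assume molecular chaos.
\end{abstract}

A nucleus that is excited to a giant resonance first loses its collective motion
and then approaches thermal equilibrium \cite{Speth,Zele}. The first step is
often described by independent nucleons that bounce off a common wall
\cite{Blocki,Myers}, while the second needs a residual interaction. In a
self-bound system the wall and the residual interaction come from the same
two-body force. It is then not obvious that the two steps have different time
scales, or that the wall picture becomes exact for many particles.

Papenbrock \cite{Pap} introduced a billiard model in which these questions can
be posed sharply. His simulations in two dimensions, with $N\le 500$, gave a
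Lyapunov exponent $\lambda$, a damping rate $\gamma$ and an equilibration rate
$\alpha$ with $\lambda>\gamma>\alpha$ and a mild dependence on $N$. A circular
billiard reproduced the damping approximately, and the smallness of $\alpha$ was
ascribed to the slow change of the magnitudes of the momenta. Later work
supported the static mean field for a finite binding potential \cite{BPR}. It
also found $2N-4$ positive Lyapunov exponents, which indicates that there are no
further exact integrals of motion \cite{Lyap}. These results are numerical or
rest on the mean-field approximation, and we know of no proven bound on
$\gamma$ or $\alpha$. Slow or incomplete relaxation is known for hard disks in
{\it prescribed} containers, where it is due to rare collisions \cite{GG} or to
the symmetry of the wall \cite{LPB,CV}. In this work we prove that the
self-bound system produces an almost exact symmetry of this kind by itself, and
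that damping and equilibration therefore separate by a power of $N$. The main
results are Eq.~(\ref{friction}) for the damping, Eqs.~(\ref{slow}),
(\ref{alpha}) and (\ref{hot}) for the equilibration, and Eq.~(\ref{energy}) for
the failure of the mean field. They rest on the sharp geometric estimate
(\ref{lever}).

The Hamiltonian of Ref.~\cite{Pap}, here taken in $d\ge2$ dimensions, is
\be
\label{ham}
H=\sum_{i=1}^N{\vp_i^{\,2}\over 2m}+\sum_{i<j}V(|\vr_i-\vr_j|),
\ee
with $V(r)=0$ for $r<a$ and $V(r)=\infty$ otherwise. We work in the
center-of-mass frame and use units $m=a=kT=1$. Brackets $\la\cdots\ra$ denote the
canonical average: configurations of diameter at most one are uniformly
distributed, and the momenta are standard Gaussians conditioned on
$\sum_i\vp_i=0$. The billiard flow is defined almost everywhere and preserves
this measure \cite{CFS}. We write $\epsilon_i=\vp_i^{\,2}/2$,
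$\ell_i=\vr_i\wedge\vp_i$ and
\be
\delta=N^{-2/(d+1)}.
\ee
Throughout, $N$ is large, $C$ and $c$ are positive constants that do not depend
on $N$ or $t$, and $o(1)$ refers to $N\to\infty$.

Let particle 1 collide with particle $j$. We define the unit vector
$\vn=\vr_1-\vr_j$, the midpoint $\vs=(\vr_1+\vr_j)/2$ and the lever arm
$b=|\vr_1\wedge\vn|$. The outward normal velocities just before the collision
are $u=\vn\cdot\vp_1$ and $u'=-\vn\cdot\vp_j$, and the impulse is $J=u+u'>0$. The
collision exchanges $\vn\cdot\vp_1$ and $\vn\cdot\vp_j$, so that
\be
\label{rule}
\Delta\vp_1=-J\vn,\quad \Delta\epsilon_1={u'^2-u^2\over2},\quad
|\Delta\ell_1|=Jb .
\ee

Particle 1 is confined to the intersection $K$ of the unit balls around the
other particles, and $\vn$ is the outer normal of $K$. Let $\la\cdots\ra'$ be
the equilibrium average of these $N-1$ particles on their own. We define the
collision average $\la\cdots\ra_c$ by weighting $\la\cdots\ra'$ with the surface
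area $|\partial K|$, placing particle 1 uniformly on $\partial K$, and drawing
equilibrium momenta. For any function $g$ of the state before a collision, the
stationary flux through the billiard wall gives
\be
\label{flux}
\Big\la\sum g\Big\ra=2d\,(1-1/N)\,t\,\la J_+\,g\ra_c .
\ee
Here $J_+=\max(J,0)$, and a sum without an index always runs over the collisions
of particle 1 in $[0,t]$. The prefactor of $t$ is
$\la|\partial K|\ra'/\la|K|\ra'=(2/N)\,\partial_a\ln Z_N$, where
$Z_N\propto a^{d(N-1)}$ is the volume of configuration space. Under
$\la\cdots\ra_c$ the pair $(u,u')$ is independent of the positions and tends to
a pair of independent standard Gaussians. As a check, Eq.~(\ref{flux}) with $g=1$
gives the total collision rate $d(N-1)/\sqrt{\pi}$. For $d=2$ and $N=100,300$
this is 111.7 and 337.4, and Ref.~\cite{Lyap} reports 112 and 338.

We first determine where the collisions take place. We claim that
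\be
\label{lever}
c\,\delta\le\la b^2\ra_c\le C\,\delta,\qquad
\la|\vs\,|\ra_c\le C\sqrt{\delta}.
\ee
Let $\Omega$ be the convex hull of a configuration, and let $v_0$ and $S_0$ be the
volume and surface area of a ball of diameter one. Let $X$ be the sum of
$1-|\Omega|/v_0$ and the squared distance between the centroid of $\Omega$ and
the center of mass. The isodiametric inequality $|\Omega|\le v_0$ gives
$0\le X\le2$. We begin by showing that
\be
\label{tail}
{\rm Prob}(X>\xi)\le\exp(CN\delta-cN\xi).
\ee
The exponent in $\delta$ and the covering argument below are familiar from the
convex hulls of independent points \cite{RS,Brunel}. The isodiametric inequality
has been used in a similar way for cliques in geometric graphs \cite{CH}.

To prove Eq.~(\ref{tail}) we remove the translations by fixing $\vr_N=0$. Placing
all other particles within distance $1/2$ of the origin shows that
$Z_N\ge v_0^{N-1}$. By Bronshtein's theorem \cite{Bron}, the convex subsets of the
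unit ball have a $\delta$-net in the Hausdorff distance with at most
$\exp(C\delta^{-(d-1)/2})=\exp(CN\delta)$ members. We enlarge each member by
$\delta$. Every $\Omega$ is then contained in a member $F$ with
$|F|\le|\Omega|+C\delta$. Hence
\[
{\rm Prob}(1-|\Omega|/v_0>\xi/4)\le e^{CN\delta}(1-\xi/4+C\delta)^{N-1}.
\]
We may assume $C'\delta\le\xi\le2$ with a large constant $C'$. If $X>\xi$ and the
last event does not occur, then $|\Omega|\ge v_0/2$, and the centroids of
$\Omega$ and $F$ differ by at most $C\delta$. The mean of
$\vr_1,\ldots,\vr_{N-1}$ is then at least $\sqrt{\xi}/2$ away from the centroid of
$F$. By Hoeffding's inequality for independent uniform points in $F$, such
configurations have volume at most $2d\,|F|^{N-1}e^{-cN\xi}$. We sum over the
members with $|F|\le v_0+C\delta$ and divide by $Z_N$. This proves
Eq.~(\ref{tail}), and in particular $\la X\ra\le C\delta$.

From now on $\Omega$ and $X$ refer to the particles $2,\ldots,N$. We have
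$\Omega\subset K$, and the Minkowski sum $K+(-\Omega)$ lies in the unit ball. For
convex bodies, both $|\cdot|^{1/d}$ and $|\partial\,\cdot|^{1/(d-1)}$ are monotone
under inclusion and superadditive under Minkowski addition \cite{Schneider}. The
isoperimetric inequality gives $|\partial\Omega|\ge S_0(1-X)$. Therefore
\be
\label{deficit}
|K|-|\Omega|\le CX,\quad \Big||K|-v_0\Big|\le CX,\quad
|\partial K|\le S_0+CX .
\ee
Suppose that $X$ is below a small constant. Fusco and Julin \cite{FJ} proved that
there is a ball $B_K$ of volume $|K|$ and center $\vy$ for which
\be
\label{fj}
|K\triangle B_K|^2+\int_{\partial K}|\vn-\ve\,|^2dS
\le C\,(|\partial K|-|\partial B_K|),
\ee
where $\ve=(\vx-\vy)/|\vx-\vy\,|$ at $\vx\in\partial K$. (Their constant depends
only on $d$ and the radius, which here is $1/2+O(X)$.) By Eq.~(\ref{deficit}) the
right side is at most $CX$. Put the origin at the center of mass of the $N-1$
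particles. Since $|\Omega\triangle B_K|\le C\sqrt{X}$, we get
$|\vy\,|\le C\sqrt{X}$. Being convex and close to $B_K$ in volume, $K$ lies between
the balls of radii $1/3$ and $2/3$ around $\vy$. Thus $dS$ is comparable to the
solid angle seen from $\vy$, and polar coordinates give
$\int_{\partial K}\big||\vx-\vy\,|-1/2\big|\,dS\le C\sqrt{X}$. We insert
$\vx=\vy+|\vx-\vy\,|\,\ve$ and obtain
\[
\int_{\partial K}|\vx\wedge\vn|^2dS\le CX,\qquad
\int_{\partial K}|\vx-\vn/2|\,dS\le C\sqrt{X}.
\]
For larger $X$ these bounds are trivial. In the $N$-body frame
$\vr_1=(1-1/N)\vx$. Averaging with $\la\cdots\ra'$, and using
$\la|\partial K|\ra'\ge c$, proves the two upper bounds in Eq.~(\ref{lever}). We
also see that the distribution of $\vr_1$ tends to the uniform one on the ball
of diameter one.

The lower bound follows from counting the faces of $K$. A particle is a vertex
of the hull of all particles with probability
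$\la|K|-|\Omega|\ra'/\la|K|\ra'\le C\delta$, which is Efron's argument
\cite{Efron}. Applied to $N-1$ particles, it shows that $\Omega$ has on average at
most $CN\delta$ vertices. Each face of $K$ is part of the unit sphere around a
vertex $\vr_j$, because $\vr_j$ is a farthest point of $\Omega$ from that face. On
this face $\vx\wedge\vn=\vr_j\wedge\vn$, and $|\vr_j|\ge1/4$ if $X$ is small. The
part of the face with $b\le\beta$ therefore has area at most $C\beta^{d-1}$. Under
$\la\cdots\ra_c$ the event $b\le\beta$ thus has probability at most
$CN\delta\,\beta^{d-1}+o(1)$. Since $N\delta^{(d+1)/2}=1$, this is below $1/2$ for
$\beta=c\sqrt{\delta}$. This completes the proof of Eq.~(\ref{lever}).

We turn to the damping of the dipole mode $\vec{D}=(2/N)\sum_i\tau_i\vr_i$, where
$\tau_i=1$ for the $N/2$ protons and $\tau_i=-1$ for the neutrons. After a weak
boost of protons against neutrons, $d\vec{D}/dt$ decays like its normalized
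autocorrelation function $\Phi(t)$. Permutation symmetry and $\sum_i\vp_i=0$ give
\be
\label{phi}
\Phi(t)={\la\vp_1(t)\cdot\vp_1(0)\ra\over\la\vp_1^{\,2}\ra}
=1-{\la|\vp_1(t)-\vp_1(0)|^2\ra\over2d\,(1-1/N)} .
\ee
We define the friction coefficient $\Gamma$ as any accumulation point of
$[1-\Phi(t)]/t$ when first $N\to\infty$ and then $t\to0$. An oscillator whose
amplitude is damped as $e^{-\gamma t}$ by a constant friction has
$\Gamma=2\gamma$. In the mean-field billiard, a particle hits the sphere of
diameter one at the rate $\kappa=2d/\sqrt{2\pi}$ with mean squared momentum
transfer 8. This gives the wall formula \cite{Blocki,Myers}
$\Gamma_{\rm wall}=4\kappa/d$. For the interacting system we prove
\be
\label{friction}
{\pi\over4}\le{\Gamma\over\Gamma_{\rm wall}}\le1-{(4-\pi)^2\over16\pi}.
\ee
The two bounds are $0.785\ldots$ and $0.985\ldots$

The difficulty is that a particle may collide many times during one visit to
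the surface. We control this with two estimates. Let $U$ be the largest speed of
particle 1 in $[0,t]$. The speed can exceed $M$ only initially or after a
collision, so Eq.~(\ref{flux}) gives
\be
\label{speed}
{\rm Prob}(U>M)\le C(1+t)\,e^{-cM^2}.
\ee
Integrating the time derivative of $\vr_1\cdot\vp_1$ and using $|\vr_1|\le1$ gives
\be
\label{virial}
\sum J\;\vr_1\cdot\vn\le tU^2+2U .
\ee
Every term on the left is nonnegative. Indeed, all particles lie in the unit
ball around $\vr_j$, so $\vr_k\cdot\vn\le\vr_1\cdot\vn$ for all $k$, and
$\sum_k\vr_k=0$.

Let $t$ be small, $M=t^{-1/4}$ and $\sigma=6\sqrt{t}$. We write $Y\simeq Y'$ if
$\limsup_{N\to\infty}\la|Y-Y'|\ra=o(t)$. A trajectory is called {\it regular} if
$U\le M$ and $|\vs\,|\le Mt$ in all collisions of particle 1 in $[0,t]$. By
Eqs.~(\ref{flux}), (\ref{lever}) and (\ref{speed}), irregular trajectories have
probability at most $Ce^{-c/\sqrt{t}}+o(1)$. Their contribution to $\sum|g|$ is
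$\simeq0$ for every $g(u,u')$ with
\be
\label{class}
|g|\le CJ\,(1+|u|+|u'|).
\ee
To see this, note that the collisions with $|\vs\,|>Mt$ contribute $o(1)$ by
Eqs.~(\ref{flux}) and (\ref{lever}). The others have $\vr_1\cdot\vn\ge1/4$ and
$|u|,|u'|\le U$. By Eq.~(\ref{virial}) they contribute at most $C(1+U)^3$, and the
Schwarz inequality together with Eq.~(\ref{speed}) gives the assertion.

Consider a regular trajectory with at least one collision, and let $\vn_0$ be the
normal of the first one. Since $\vn=2(\vr_1-\vs\,)$, all later normals obey
$|\vn-\vn_0|\le6Mt$. The velocity component $v=\vn_0\cdot\vp_1$ is therefore
nonincreasing. In each collision it drops by at least $(1-\sigma)J$, from a value
within $\sigma$ of $u$ to a value within $\sigma$ of $-u'$. We set $\vi=v(0)$ and
$\vo=-v(t)$, and $\vi=\vo=0$ for all other trajectories. Adding up the drops of
$v$, $v|v|$ and $|v|$ gives
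\ba
\vi+\vo&\simeq&\sum J,\label{tel1}\\
\vi|\vi|+\vo|\vo|&\simeq&\sum(u|u|+u'|u'|),\label{tel2}\\
|\vi|-|\vo|&\simeq&\sum(|u|-|u'|).\label{tel3}
\ea
The error per collision is at most $C\sigma(1+|u|+|u'|)$, and by Eq.~(\ref{flux})
the sum of these errors has mean $O(\sigma t)$. Furthermore,
\be
\label{tel4}
|\vp_1(t)-\vp_1(0)|^2\simeq(\vi+\vo)^2 .
\ee
The difference of the two sides is at most $C\sigma M\sum J$ on regular
trajectories and at most $4U^2$ on irregular ones.

We call a collision {\it turning} if $u>0$ and $u'>0$. Since $v$ changes sign at
most once, a regular trajectory has at most one collision with $u,u'>\sigma$. The
remaining turning collisions contribute $O(\sigma t)$ to $\la\sum|g|\ra$. For $g$
in the class (\ref{class}) and $N\to\infty$, the triangle inequality thus gives
\be
\label{turn}
\Big\la\Big|\sum g\Big|\Big\ra\ge
\Big\la\sum_{\rm turning}|g|\Big\ra-\Big\la\sum_{\rm other}|g|\Big\ra-o(t).
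\ee
By Eq.~(\ref{flux}) the averages on the right are Gaussian integrals. They are
listed in Table~\ref{tab1}.

The probability that particle 1 collides at all in $[0,t]$ is at most
$\kappa t+o(1)$. Indeed, its first collision ends a free flight, and for any
$\eta>0$ it occurs at $|\vr_1|\ge1/2-\eta$, except with probability $o(1)$. The
initial point becomes uniform in the ball of diameter one, and a free flight
leaves that ball within time $t$ with probability at most $\kappa t$. The Schwarz
inequality, Eqs.~(\ref{tel1}), (\ref{tel3}), (\ref{turn}) and Table~\ref{tab1} now
give, for $N\to\infty$,
\ba
\la(\vi+\vo)^2\ra&\ge&2\pi\,\kappa t-o(t),\label{low1}\\
\la(|\vi|-|\vo|)^2\ra&\ge&{(4-\pi)^2\over2\pi}\,\kappa t-o(t).\label{low2}
\ea
For $\vi+\vo\ge0$ one has
\[
(\vi+\vo)^2\le2(\vi|\vi|+\vo|\vo|)-(|\vi|-|\vo|)^2,
\]
as one checks separately for equal and opposite signs. By Eq.~(\ref{tel2}) the
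first term on the right has mean $8\kappa t+o(t)$. Together with
Eqs.~(\ref{phi}), (\ref{tel4}), (\ref{low1}) and (\ref{low2}) this proves
Eq.~(\ref{friction}).

Equilibration is much slower. The angular momentum $\ell_1$ is constant between
collisions, and $\la J_+^2\ra_c=1$. Equations (\ref{rule}), (\ref{flux}) and
(\ref{lever}) therefore give, for all $t\ge0$,
\be
\label{slow}
\la|\ell_1(t)-\ell_1(0)|\ra\le2d\,t\,\la b\ra_c\le C\,t\,N^{-1/(d+1)}.
\ee
All but a vanishing fraction of the particles thus keep their angular momenta
for $t\ll N^{1/(d+1)}$.

As in Mazur's bound \cite{Mazur}, an almost conserved quantity prevents the
relaxation of observables that are correlated with it. We apply this to a state
far from equilibrium. Draw an equilibrium configuration at $t=0$, and declare
particle $i$ a proton with probability $f(\ell_i)=\min(|\ell_i|,1)$ and a neutron
otherwise. The dynamics does not depend on these labels, so the moments of the
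proton energy distribution are
\[
I_\nu^{\rm p}(t)=\la\epsilon_1(t)^\nu f(\ell_1(0))\ra/\la f\ra,
\qquad\nu=1,2,\ldots
\]
For fixed $\vr_1$ and fixed direction of $\vp_1$, both $\epsilon_1^\nu$ and $f$
increase with $|\vp_1|$, and neither is constant. Hence
$I_\nu^{\rm p}(0)-\la\epsilon_1^\nu\ra$ tends to a positive constant $c_\nu$, and
the protons start out hotter than the neutrons. Replacing $\ell_1(0)$ by
$\ell_1(t)$ in $I_\nu^{\rm p}(t)$ gives $I_\nu^{\rm p}(0)$ by stationarity. The
resulting change of $f$ obeys $|\Delta f|^2\le|\ell_1(t)-\ell_1(0)|$. The Schwarz
inequality and Eq.~(\ref{slow}) yield
\be
\label{frozen}
I_\nu^{\rm p}(t)-\la\epsilon_1^\nu\ra\ge
c_\nu-C\left(t\,N^{-1/(d+1)}\right)^{1/2}-o(1).
\ee
The right side exceeds $c_\nu/2$ up to $t=cN^{1/(d+1)}$. If the left side is
bounded by $Ce^{-\alpha t}+o(1)$, it follows that
\be
\label{alpha}
\alpha\le CN^{-1/(d+1)},\qquad \Gamma/\alpha\ge cN^{1/(d+1)}.
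\ee
The exponent is $1/3$ in the planar model and $1/4$ in three dimensions.

One might suspect that equilibration is slow simply because the system tends to
the integrable mean-field billiard. This is not so. We apply Eq.~(\ref{turn}) to
$g=\Delta\epsilon_1$ and use the last row of Table~\ref{tab1}. For the upper bound
we use $|\sum g|\le\sum|g|$. As $N\to\infty$ and then $t\to0$, all accumulation
points obey
\be
\label{energy}
\sqrt2-1\le{\la|\epsilon_1(t)-\epsilon_1(0)|\ra\over\kappa t}\le\sqrt2 .
\ee
In the mean-field billiard this ratio vanishes. In the interacting system a
particle gains or loses on average at least $0.41\,kT$ per visit to the surface,
however large $N$ is. The magnitudes of the momenta are therefore not slow
variables, although the density tends to that of the mean field.

A remnant of the mean-field energy conservation survives. The quantity
$q_i=\vp_i^{\,2}-4|\ell_i|^2$ is constant in free flight. In the mean-field
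billiard it is the squared normal velocity at the wall. In a collision we have
$\vr_{1,j}=\vs\pm\vn/2$, so that
$q_k=(\vn\cdot\vp_k)^2+O(|\vs\,|\,\vp_k^{\,2})$ for $k=1,j$, both before and after.
The collision thus exchanges $q_1$ and $q_j$ up to an error
$C|\vs\,|(\vp_1^{\,2}+\vp_j^{\,2})$. Let $\pi_t$ be the product of the transpositions
of all pairs that collide in $[0,t]$, taken in order of time. Equations
(\ref{flux}) and (\ref{lever}) give
\be
\label{shuffle}
{1\over N}\sum_{i=1}^N\la|q_{\pi_t(i)}(t)-q_i(0)|\ra\le C\,t\,N^{-1/(d+1)}.
\ee
In the plane there are hence $2N$ approximate invariants, the $\ell_i$ and the
unordered $q_i$. Since $\epsilon_i=q_i/2+2|\ell_i|^2$, the fast energy exchange
(\ref{energy}) only changes which $q$ is paired with which $\ell$.

We also consider initial conditions that need no distinction between protons
and neutrons. Let $d=2$ and $\nu\ge2$. Reference \cite{Pap} measures equilibration
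by the moments $I_\nu=N^{-1}\sum_i\epsilon_i^\nu$. Their Boltzmann values are
$\nu!$, and their thermal fluctuations are of order $N^{-1/2}$. We prepare the
equilibrium ensemble conditioned on $|\ell_1|\ge\Lambda=AN^{1/6}$, where $A\ge1$ is
a large constant. (Symmetrizing this ensemble does not affect $I_\nu$.) We show
that the mean of $I_\nu(0)-\nu!$ is at most $CN^{\nu/3-1}$, and that
\be
\label{hot}
I_\nu(t)-\nu!\ge N^{\nu/3-1}\quad\mbox{for any }t\le cN^{1/18},
\ee
except with probability $e^{-cN^{1/3}}$. A fixed fraction of the initial excess
thus survives for a time that grows as a power of $N$. The excess is well above
the thermal fluctuations for $I_2$, and it is of order one for $I_3$.

The proof needs a bound on $b$ that holds in every collision. The hull of all $N$
particles is contained in a convex body $W$ of constant width one
\cite{Schneider}. Take the origin at the Steiner point of $W$. The support
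function $h(\theta)$ of $W$ then has no first harmonic, and
$h(\theta)+h(\theta+\pi)=1$. So $h-1/2$ contains only harmonics of order three and
higher. Since $\Omega\subset W$,
\[
{\pi X\over4}\ge{\pi\over4}-|W|
={1\over2}\int\left[h'^2-(h-{\textstyle{1\over2}})^2\right]d\theta
\ge{4\over9}\int h'^2d\theta .
\]
Convexity and constant width give $0\le h+h''\le1$, and hence $|h''|\le1$. It
follows that $\max|h'|^3\le4\int h'^2d\theta\le CX$, and also that
$\max|h-1/2|\le C\sqrt{X}$. The centroid of $\Omega$ is therefore within
$C\sqrt{X}$ of the origin, and the center of mass is within $C\sqrt{X}+1/N$. Because
$W$ lies in the unit disk around $\vr_j$, particle 1 sits at the support point
$h\,\vn+h'\vn^\perp$. Back in the center-of-mass frame we have, for small $X$,
\be
\label{sup}
b\le CX^{1/3}+1/N,\qquad\vr_1\cdot\vn\ge1/4 .
\ee

Now let $B$ be a large constant and $t\le N$, and consider three events: (i) some
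collision of particle 1 in $[0,t]$ has $X>B\Lambda^2/N$; (ii) $U>B\Lambda$;
(iii) $\sum_{i\ge2}\epsilon_i(t)^\nu<N\nu!-B\Lambda\sqrt{N}$. In equilibrium each
has probability at most $CNe^{-cB\Lambda^2}$. For (i) this follows from
Eqs.~(\ref{flux}) and (\ref{tail}), since $|\partial K|\le2\pi$ and
$N\delta\le\Lambda^2$. For (ii) it is Eq.~(\ref{speed}). For (iii) we use
stationarity and write $\vp_i=\vec{k}_i-\vec{k}$, with independent standard
Gaussians $\vec{k}_i$ and their mean $\vec{k}$. With
$Y_i=(\vec{k}_i^{\,2}/2)^\nu$, convexity gives
$\epsilon_i^\nu\ge Y_i-C|\vec{k}|(1+Y_i)$. The claim then follows from the Gaussian
tail of $\vec{k}$, at $|\vec{k}|=cB\Lambda/\sqrt{N}$, and from the bound
$\exp[-z^2/(2N\la Y_i^2\ra)]$ on the probability that a sum of at most $N$
independent nonnegative $Y_i$ falls short of its mean by $z$.

Given the positions, $\ell_1$ is Gaussian with variance $(1-1/N)\vr_1^{\,2}$. The
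condition $|\ell_1|\ge\Lambda$ therefore has probability at least
$e^{-C\Lambda^2}$. We can thus fix $B$, independently of $A$, such that the three
events together have probability at most $e^{-\Lambda^2}$ in the conditioned
ensemble. If none of them occurs, Eqs.~(\ref{rule}), (\ref{virial}) and
(\ref{sup}) give
\[
|\ell_1(t)-\ell_1(0)|\le C(B\Lambda^2/N)^{1/3}(tB^2\Lambda^2+2B\Lambda).
\]
This is below $\Lambda/2$ for $t\le cN^{2/9-1/6}=cN^{1/18}$, with $c$ depending on
$A$. Then $\epsilon_1(t)\ge\Lambda^2/8$, and
\[
I_\nu(t)-\nu!\ge(A^2/8)^\nu N^{\nu/3-1}-BA\,N^{-1/3}.
\]
For large $A$ this proves Eq.~(\ref{hot}). Finally, the conditioning raises the
Gaussian tail of $\vp_1$ by a factor of at most $e^{C\Lambda^2}$, so the initial mean
of $\epsilon_1^\nu$ is at most $C\Lambda^{2\nu}$. Given $\vp_1$, the other momenta
are Gaussian with mean $-\vp_1/(N-1)$ and variance below one, so each
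$\epsilon_i^\nu$ has mean at most $\nu!+C\Lambda/N$. This gives the stated bound on
the initial excess.

Our results have a different scope from the simulations of Ref.~\cite{Pap}. They
concern the canonical ensemble and states derived from it. They do not cover the
shell of fixed energy and zero angular momentum, or the nearly monoenergetic
counterstreaming states used there. The coefficient $\Gamma$ measures the onset
of damping and need not equal twice a fitted envelope rate. We have not proved
that $\Phi(t)$ tends to zero, that equilibrium is eventually reached, or that
$\lambda>0$. The time exponents are lower bounds, because we added the kicks to
$\ell_1$ in absolute value. If the kicks add like a random walk, the two-sided
estimate (\ref{lever}) suggests $\alpha\propto N^{-2/(d+1)}$, but this is a
conjecture. The rates in Ref.~\cite{Pap} fall from 0.21 at $N=100$ to 0.10 at
$N=500$. This corresponds to an exponent of 0.46, which lies between the proven
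$1/3$ and the conjectured $2/3$.

In summary, damping and equilibration in the self-bound billiard separate by a
power of the particle number, in every dimension $d\ge2$. The dipole friction and
the exchange of single-particle energy remain of order one as $N\to\infty$. The
friction is at least $\pi/4$ of the wall formula and strictly below it, so the
mean field describes the onset of damping well but never exactly. The line that
joins two colliding particles misses the center of mass by an rms distance of
order $N^{-1/(d+1)}$. The single-particle angular momenta are therefore almost
conserved, and they delay equilibration to times of at least order
$N^{1/(d+1)}$.

\begin{table}
\begin{tabular}{|c||c|c|c|}
$g$ & turning & other & total\\\hline
$1$ & $1$ & $\sqrt2-1$ & $\sqrt2$\\
$J$ & $(\pi+2)/\sqrt{2\pi}$ & $(\pi-2)/\sqrt{2\pi}$ & $\sqrt{2\pi}$\\
$u|u|+u'|u'|$ & $3$ & $1$ & $4$\\
$\big||u|-|u'|\big|$ & $2/\sqrt{2\pi}$ & $(\pi-2)/\sqrt{2\pi}$ & $\pi/\sqrt{2\pi}$\\
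$|u^2-u'^2|/2$ & $\sqrt2-1/2$ & $1/2$ & $\sqrt2$\\
\end{tabular}
\protect\caption{Limits of $\la\sum g\ra/\kappa t$ for $N\to\infty$. The entries
are the integrals $(2\pi)^{-1/2}\int(u+u')\,g\,e^{-(u^2+u'^2)/2}\,du\,du'$ over the
quadrant $u,u'>0$ (turning), over the rest of the half plane $u+u'>0$ (other), and
over the whole half plane (total).}
\label{tab1}
\end{table}

\end{document}
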